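\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,indentfirst,geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\tr}{\mathbin{\triangleright}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\s}{\mathfrak s}
\newcommand{\kk}{\mathfrak k}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{center}
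{\Large Galois groups of preLie algebras\\[2pt] and prehomogeneous spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The algebraic functions occurring in the group law of a finite-dimensional complex preLie algebra form a finite Galois extension, whose group obstructs Ado-type embeddings.
We prove that $\mathsf A_5$ is the only possible nonabelian composition factor of this group, and that all such groups satisfy one fixed nontrivial identity.
Both results hold for the component group of the generic stabilizer in any prehomogeneous vector space of a connected group, with no assumption of reductivity or irreducibility.
Consequently, every preLie algebra is integrated by exponentials, logarithms and roots of quintic equations.
\end{abstract}

\section{Introduction}

By the theorem of Ado~\cite{Ado}, a finite-dimensional Lie algebra in characteristic zero lies in a finite-dimensional associative algebra.
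V.~Gubarev~\cite{Gubarev} has shown that the corresponding statements for the pairs (preLie,\,preAs) and (postLie,\,postAs) are false in dimension two.

Both of his counterexamples can be detected by integration.
A preLie algebra~$L$ determines a local group law on~$L$, the group of flows of A.A.~Agrachev and R.V.~Gamkrelidze~\cite{AG}.
In the first counterexample this law involves $e^s$, and in the second it involves $\sqrt{1+s}$.
In general, the algebraic functions occurring in the law form a finite Galois extension of $\C(L)$.
We call its group $\Gamma(L)$ the \emph{Galois group} of~$L$.
It must be trivial if either Ado-type embedding exists (Proposition~\ref{prop:ado}).

The aim of this paper is to find out how complicated this obstruction can be.

PreLie algebras correspond to affine representations with an open orbit of full dimension~\cite{Burde}, and $\Gamma(L)$ is the component group of a generic stabilizer.
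So the problem belongs to the theory of prehomogeneous vector spaces.
The irreducible ones were classified by M.~Sato and T.~Kimura~\cite{SK}.
D.J.~Wright and A.~Yukie~\cite{WY} used spaces with component groups $\mathsf S_2,\dots,\mathsf S_5$ to parametrize field extensions of degree at most five, and the last of these spaces underlies M.~Bhargava's count of quintic fields~\cite{Bhargava}.

A general preLie algebra leads to a reducible representation of a nonreductive group.
Even for reductive groups, classifications exist only under strong restrictions, such as a small number of simple factors; see~\cite{Kimura,Globke,DGO}.
D.~Burde, W.~Globke and A.~Minchenko~\cite{BGM} showed that new phenomena appear beyond these restrictions: they disproved a conjecture of V.L.~Popov on groups with a free open orbit.
They also proved that $F_4$ and $E_8$ are never factors of a group with a linear \'etale representation.

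We consider two questions.
\begin{enumerate}
\item Which finite simple groups are involved in the groups $\Gamma(L)$? In particular, does $\mathsf S_6$ become a generic stabilizer once reducible modules and nonreductive groups are allowed?
\item Is every finite solvable group, or at least every finite $2$-group, involved in some~$\Gamma(L)$?
\end{enumerate}

We answer both for all prehomogeneous spaces of connected groups.
The only nonabelian simple group involved is $\mathsf A_5$, and it first appears in dimension~$40$ (Theorem~\ref{thm:factors}).
Moreover, there is an absolute constant~$m$ such that all the component groups satisfy the identity $[[x^m,y^m],z]=1$ (Theorem~\ref{thm:law}).
Hence the second question has a negative answer.
We have not found either statement for general prehomogeneous spaces in the literature.
We do not list all the groups that occur, and our constant is very large.

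It follows that the group of flows of any preLie algebra is expressed through exponentials, logarithms and roots of quintics.
The same holds for postLie algebras with a nilpotent initial bracket, and for the factorization problem of any Rota--Baxter operator of weight~1 on~$\mathfrak{gl}_n$.

Both proofs pass to irreducible quotients and apply the Sato--Kimura classification, as in~\cite{BGM}.
For the first theorem we add a passage to fixed points, in the spirit of A.~Gyoja~\cite{Gyoja}.
The second is harder, because the induction has unboundedly many steps and each step may add components.
We control them by showing that large simple factors of the successive stabilizers are never permuted.

Section~2 contains the definitions and the facts we use from the classification.
Sections~3 and~4 contain the two theorems on stabilizers.
In Section~5 we return to preLie and postLie algebras and give examples.

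The ground field is $\C$, and all algebras are finite-dimensional.
Algebraic groups are linear.
They are not assumed connected, even when they are called reductive.

\section{Preliminaries}

For an algebraic group $G$ we write $G^\circ$ for the identity component, $\pi_0(G)=G/G^\circ$, and $R_u(G)$ for the unipotent radical.
A \emph{Levi subgroup} is a maximal reductive subgroup.
It maps isomorphically onto $G/R_u(G)$, and all Levi subgroups are conjugate~\cite{Mostow}.

An \emph{affine transformation} of a unipotent group $N$ is a map $v\mapsto n\,\alpha(v)$ with $n\in N$ and $\alpha\in\Aut(N)$; we call $\alpha$ its linear part.
A \emph{prehomogeneous space} $(G,N)$ is an algebraic action of $G$ on $N$ by affine transformations with a dense orbit.
This includes all prehomogeneous vector spaces.
The stabilizer $H$ of a point of the dense orbit is the \emph{generic stabilizer}.
The orbit is irreducible, so $G=G^\circ H$.

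\begin{lemma}\label{lem:steps}
Let $(G,N)$ be prehomogeneous with generic stabilizer~$H$. Then one of the following holds.

a) There is a closed normal subgroup $1\ne N'\ne N$ such that $(G,N/N')$ is prehomogeneous with generic stabilizer $G'$, and $(G',N')$ is prehomogeneous with generic stabilizer~$H$.

b) $H/R_u(H)\cong G/R_u(G)$.

c) $R_u(G)$ acts trivially, and the action is an irreducible linear representation for a suitable choice of origin.
\end{lemma}

\begin{proof}
Suppose that some closed normal subgroup $1\ne N'\ne N$ is stable under the linear parts.
Take $o$ in the dense orbit.
The stabilizer of the coset $oN'$ acts on this coset by affine transformations of $N'$ and has a dense orbit there. This gives~a).

Otherwise $N$ is a vector space and the linear action is irreducible, or $N=1$.
Then $R_u(G)$ acts by translations, and these form an invariant subspace.
If it is all of $N$, then $G=R_u(G)H$, which gives~b).
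If it is zero, then the reductive group $G/R_u(G)$ has a fixed point, which gives~c).
\end{proof}

Let $\g$ be a subalgebra of the Lie algebra of an algebraic group acting on $N$ by affine transformations.
We call $\g$ \emph{\'etale} at $o\in N$ if the evaluation map $\g\to T_oN$ is bijective.
Then there is a unique holomorphic germ $\gamma$ from $(N,o)$ to the local group $\exp\g$ such that $\gamma(v)o=v$.
Let $K$ be the field generated by the matrix entries of~$\gamma$, let $G$ be the Zariski closure of $\exp\g$, and let $H$ be the stabilizer of $o$ in~$G$.
The group $G$ is connected and the orbit $Go$ is dense.
Pullback along $\gamma$ identifies $K$ with $\C(G)$, and $\C(N)$ with $\C(G)^H$.
Therefore the algebraic closure of $\C(N)$ in $K$ is $K_0=\C(G)^{H^\circ}$, and
\begin{equation}\label{eq:galois}
\mathrm{Gal}(K_0/\C(N))\cong\pi_0(H).
\end{equation}

A \emph{postLie algebra} is a Lie algebra $(L,\{\,,\,\})$ with a bilinear product $\tr$ such that the maps $D_x=x\tr{}\cdot{}$ are derivations and the pairs $(x,D_x)$ form a subalgebra $\g$ of $L\rtimes\Der(L)$.
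We call $\{\,,\,\}$ the initial bracket.
If it is zero, $L$ is a \emph{preLie algebra}.

Suppose that the initial bracket is nilpotent, and let $N$ be the corresponding unipotent group, identified with $L$ by the exponential map.
Then $\g$ is \'etale at the identity of~$N$; cf.~\cite{BDV}.
The local group law $u\circ v=\gamma(u)v$ is the \emph{group of flows} of~$L$.
We denote the field $K$ by $K(L)$ and the group~\eqref{eq:galois} by $\Gamma(L)$.

Let $(T,\prec,\succ,\cdot)$ be a postassociative algebra, and let $T'$ be a second copy of~$T$.
The space $\widehat T=T\oplus T'$ is associative under
$$
ab=a\prec b+a\succ b+a\cdot b,\quad ab'=(a\succ b)',\quad a'b=(a\prec b)',\quad a'b'=(a\cdot b)';
$$
see~\cite{GK} and~\cite[Section~2]{Gubarev}.
The operations $\{a,b\}=a\cdot b-b\cdot a$ and $a\tr b=a\succ b-b\prec a$ make $T$ a postLie algebra.
If $\cdot$ is zero, $T$ is preassociative.
Following~\cite{Gubarev}, we say that $L$ has property $A_{\rm postAs}$, respectively $A_{\rm preAs}$, if it embeds in a finite-dimensional postassociative, respectively preassociative, algebra.

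\begin{proposition}\label{prop:ado}
Let $L$ be a postLie algebra with a nilpotent initial bracket.
If $L$ has $A_{\rm postAs}$, then $\Gamma(L)=1$.
If $L$ has $A_{\rm preAs}$, then $K(L)=\C(L)$.
\end{proposition}

\begin{proof}
Let $L\subset T$, and adjoin a unit to $\widehat T$.
The map $a\mapsto a+a'$ is an algebra homomorphism on~$T$.
Hence $\exp\g$ is realized by pairs $(g_+,g_-)=(1+a+a',1+a)$, acting on $\exp(L')$ by $w\mapsto g_+wg_-^{-1}$.
The linear part is conjugation by~$g_-$.

The element $\gamma(v)$ is determined by $g_+g_-^{-1}=\exp(v')$.
Writing $\exp(v')=1+u'$, we obtain the linear equation $a=u+u\prec a$.
Thus $\gamma(v)$ is rational in $v$ and~$u$.
If $T$ is preassociative, then $u=v$.
In general, $L'$ is a nilpotent Lie algebra, so the coordinates of $u$ are polynomials in $v$ and in exponentials of linear forms.
These exponentials generate a purely transcendental extension of $\C(L)$, so $K_0=\C(L)$.
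\end{proof}

We use the classification in the following form; see~\cite[\S7]{SK}, or the tables in~\cite[Section~1.1]{Globke}.

\begin{theorem}[Sato--Kimura]\label{thm:SK}
Let $G\subset\GL(W)$ be a connected irreducible group which contains the scalars and has a dense orbit.
Then one of the following holds.

a) $W=X\otimes E$ and $G=\GL(X)\cdot G_0$, where $G_0\subset\GL(E)$ is connected and $2\dim X>\dim E$.

b) $(G,W)$ is one of the reduced spaces {\rm I(2)--I(29)}, {\rm II(1)}, {\rm III(3)--III(6)}.
\end{theorem}

We need three facts about the spaces in~b). Let $H$ be the generic stabilizer.

\smallskip
(T1) The infinite series are the following:
\begin{itemize}
\item $\Sym^2X$ and $\Lambda^2X$ for $\GL(X)$;
\item $\Lambda^2X\otimes\C^2$ for $\SL(X)\times\GL_2$, with $\dim X$ odd;
\item $X\otimes\C^k$ for $\SO(X)\times\GL_k$ or $\Sp(X)\times\GL_k$, with $2k\le\dim X$;
\item $X\otimes\C^3$ for $\GL_1\times\Sp(X)\times\SO_3$.
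\end{itemize}
The second series has no nonconstant relative invariants, and the semisimple part of its $H^\circ$ has type~$A_1$.
Outside these series, each simple factor of $G$ has a nontrivial module of dimension at most~$56$.

(T2) The group $H$ is finite only for $\Sym^3\C^2$, $\Sym^2\C^3\otimes\C^2$ and $\Lambda^2\C^5\otimes\C^4$.
It is then $\mathsf S_3$, $\mathsf S_4$ and $\mathsf S_5$, respectively~\cite{WY}.

(T3) In all other cases a Levi subgroup $S$ of $H^\circ$ is nontrivial, has at most four simple factors, and has a centre of dimension at most two.
If $G$ has an exceptional factor, then this factor and the projection of $S$ to it are, up to isogeny,
$$
G_2\supset\SL_3,\quad G_2\supset\GL_2,\quad E_6\supset F_4,\quad E_6\supset\SO_8,\quad E_7\supset E_6.
$$

We also recall the castling transform~\cite[\S2]{SK}.
Let $a=\dim X<e=\dim E$, and let a group $G_0$ act on~$E$.
Then $\GL(X)\times G_0$ has a dense orbit on $X\otimes E$ if and only if $G_0$ has one on the Grassmannian of $a$-planes in~$E$, and the generic stabilizers are isomorphic.
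This Grassmannian is also that of $(e-a)$-planes in~$E^*$.
So the generic stabilizer is the same for $\GL_{e-a}\times G_0$ acting on $\C^{e-a}\otimes E^*$.

\section{Composition factors}

\begin{theorem}\label{thm:factors}
Let $(G,N)$ be a prehomogeneous space with $G$ connected, and let $H$ be its generic stabilizer.
Then every nonabelian composition factor of $\pi_0(H)$ is $\mathsf A_5$, and there are at most $\frac1{40}\dim N$ such factors.
\end{theorem}

\begin{proof}
We use induction on $\dim N$ and apply Lemma~\ref{lem:steps}.
In case~a), the group $\pi_0(H)$ is an extension of $\pi_0(G')$ by $\pi_0(H\cap G'^\circ)$.
The induction hypothesis applies to $(G,N/N')$ and to $(G'^\circ,N')$.
In case~b), the group $H$ is connected.

In case~c), write $W=N$.
Replacing $G$ by its image in $\GL(W)$, or adjoining the scalars, changes $\pi_0(H)$ by a homomorphism with abelian kernel and cokernel.
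Indeed, a finite normal subgroup of a connected group is central.
So we may apply Theorem~\ref{thm:SK}.

In its case~a), we may work with $\GL(X)\times G_0$.
If $\dim X\ge\dim E$, the generic stabilizer is an extension of $G_0$ by a connected group, and so is connected.
Otherwise the castling transform lowers $\dim W$, and we use induction.

In its case~b), the spaces in~(T2) satisfy the statement, since $\dim(\Lambda^2\C^5\otimes\C^4)=40$.
For the other spaces, take $S$ as in~(T3) and let $M$ be its normalizer in~$G$.
Let $w$ be the point whose stabilizer is~$H$.
Taking $S$-invariants in the equality $(\Lie G)w=W$, we see that $M^\circ$ has a dense orbit through $w$ in the fixed subspace $W^S\ne W$.
By induction, the statement holds for $\pi_0(H\cap M^\circ)$.
Conjugacy of Levi subgroups gives $H=H^\circ(H\cap M)$.
It is therefore enough to show that $\pi_0(M)$ is solvable.

The image of $M$ in the outer automorphism group of $S$ is finite.
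It is solvable by~(T3), because finite subgroups of $\GL_2(\mathbb Z)$ are solvable, and so is the symmetry group of a Dynkin diagram with at most four components.

It remains to consider the component group of the centralizer of~$S$.
As $S$ is connected, this can be done in each simple factor of $G$ separately, and isogenies only contribute abelian groups.
In $\GL_n$, $\OO_n$ or $\Sp_n$, the centralizer of a reductive subgroup is a product of general linear, orthogonal and symplectic groups.
Its component group is therefore abelian.
In each of the five exceptional cases, the projection of $S$ contains a regular semisimple element.
This is clear for $G_2$, where the ranks agree.
For the other three cases it holds because no root of $E_6$ is orthogonal to $D_4$, and no root of $E_7$ is orthogonal to~$E_6$.
So in these cases the centralizer lies in a torus.
\end{proof}

A group is \emph{involved} in $\Gamma$ if it is a quotient of a subgroup of~$\Gamma$.
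A simple group involved in a finite group is involved in one of its composition factors, which gives the following.

\begin{corollary}\label{cor:sextic}
Neither $\mathsf S_n$ nor $\mathsf A_n$ with $n\ge6$ is involved in the component group of the generic stabilizer of a prehomogeneous vector space of a connected group.
\end{corollary}

Thus the parametrizations of~\cite{WY} by generic stabilizers have no analogue for general extensions of degree $n\ge6$, even with reducible modules and nonreductive groups.

\section{An identity for generic stabilizers}

For a simple Lie algebra $\s$, let $d(\s)$ be the least dimension of a nontrivial module.
Then $\dim\s\le d(\s)^2-1$.
We call $\s$ \emph{large} if $d(\s)>248$.
A large algebra is $\mathfrak{sl}(X)$, $\mathfrak{so}(X)$ or $\mathfrak{sp}(X)$ with $\dim X=d(\s)$.
Its only nontrivial irreducible modules of dimension less than $2\dim X$ are $X$ and~$X^*$.

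\begin{definition}\label{def:frame}
A \emph{frame} of a reductive group $G$ is a finite family of $G$-modules $X_i$ with the following properties.

(F1) The common kernel of the $X_i$ is central in~$G$.

(F2) If $\dim X_i>248$, then $G$ has a connected almost simple normal subgroup $S_i$ which acts trivially on all $X_j$ with $j\ne i$, and acts on $X_i$ as $\SL(X_i)$, $\SO(X_i)$ or $\Sp(X_i)$.
In the last two cases the bilinear form on $X_i$ is $G$-invariant.

An algebraic group $G$ is \emph{bounded} if $G/R_u(G)$ is a quotient of a reductive group with a frame.
\end{definition}

Modules of dimension at most $248$ may be added to a frame freely.

\begin{lemma}\label{lem:bounded}
a) Let $G$ have a frame.
Its large simple ideals are exactly the $\Lie S_i$.
If a simple ideal $\s\subset\Lie G$ is not $G$-stable, then $d(\s)\le124$.

b) Connected groups and the groups $\OO(X)$ are bounded.
Products and quotients of bounded groups are bounded.

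c) Let $G$ be bounded, and let $H\subset G$ be closed.
Suppose that the image of $H$ in $G/R_u(G)$ contains every connected normal subgroup with a large simple Lie algebra.
Then $H$ is bounded.
\end{lemma}

\begin{proof}
a) Let $\s$ be a simple ideal other than the $\Lie S_i$.
By Schur's lemma, it acts trivially on every $X_i$ of dimension greater than~$248$.
By~(F1), it acts nontrivially on some $X_j$ with $\dim X_j\le248$, so it is not large.
If $\s$ has a conjugate $\s'\ne\s$, then $\s'$ also acts nontrivially on~$X_j$ and commutes with~$\s$.
Hence $\dim X_j\ge2d(\s)$.

b) A connected reductive group is a quotient of a product of a torus and simply connected simple groups.
Take a nontrivial module of least dimension for each simple factor.
For $\OO(X)$, take~$X$.
The remaining claims are immediate.

c) Let $\widetilde G\to G/R_u(G)$ be a surjection from a group with a frame.
The preimage of the image of $H$ contains all the~$S_i$.
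So does any Levi subgroup of this preimage, since the $S_i$ are normal and reductive.
This Levi subgroup inherits the frame and maps onto $H/R_u(H)$.
\end{proof}

The next lemma describes how the largest factor can act in a prehomogeneous module.
Since $G$ may be disconnected, the module need not be irreducible for~$G^\circ$.

\begin{lemma}\label{lem:shape}
Let $G$ have a frame, and let $W$ be an irreducible $G$-module with a dense orbit.
Suppose that some $S_i$ acts nontrivially on~$W$.
Among such groups, choose $S=S_i$ for which $X=X_i$ has the greatest dimension~$a$.
After replacing $X$ by $X^*$ if necessary, we have $W=U\otimes E$, where $E$ is a $G$-module of dimension $e$ on which $S$ acts trivially, and one of the following holds.

$(\alpha)$ $S=\SL(X)$, $U=\Sym^2X$ or $\Lambda^2X$, and $e\le2$.

$(\beta)$ $S=\SL(X)$, $U=X$, and $e<2a$.

$(\gamma)$ $S$ is orthogonal or symplectic, $U=X$, and $e\le a$.
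If $e>248$, then $\Lie G$ has an ideal acting on $E$ as $\mathfrak{sl}(E)$.
\end{lemma}

\begin{proof}
By Clifford's theorem, $W=W_1\oplus\dots\oplus W_t$, where the $W_j$ are conjugate irreducible $G^\circ$-modules.
Each of them has a dense $G^\circ$-orbit.
Write $W_1=U\otimes E_1$ with $U$ an irreducible $S$-module, and put $e_1=\dim E_1$.
We apply Theorem~\ref{thm:SK} to $W_1$, with the scalars adjoined.

In case~a) of that theorem, $W_1=X_0\otimes E_0$, an ideal $\mathfrak{sl}(X_0)$ acts on $X_0$, and $\dim E_0<2\dim X_0$.
If this ideal is $\Lie S$, then $U=X$ up to duality and $e_1<2a$.
If not, then $\dim X_0\le a$ by the choice of~$S$, and $U$ is a tensor factor of~$E_0$.
Since $\dim E_0<2a$, we get $E_0=U=X$ up to duality, and $E_1=X_0$.

In case~b), we use~(T1).
Altogether, one of $(\alpha)$, $(\beta)$, $(\gamma)$ holds with $E_1$ in place of~$E$.
In case $(\gamma)$ we get slightly more: an ideal acts as $\mathfrak{sl}(E_1)$ as soon as $e_1>3$.

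In every case $U$ is a $G$-module, because $X$ is one.
Hence all the $W_j$ are $U$-isotypic for~$S$.
Thus $W=U\otimes E$ with $E=E_1\oplus\dots\oplus E_t$ and $e=te_1$.
This proves the lemma for $t=1$.
Let $t\ge2$, and let $\kk$ be the image of $\Lie G$ in $\mathfrak{gl}(E)$.

In case $(\alpha)$, we have $\dim\kk\le2e$.
The dense orbit gives $e\,a(a-1)/2\le a^2+2e$, so $e\le2$.

In cases $(\beta)$ and $(\gamma)$, we claim that
\begin{equation}\label{eq:cost}
\dim\kk<ae/2.
\end{equation}
Every simple ideal $\s$ acting on $E$ has $d(\s)\le a$.

Suppose first that $d(\s)=a$ for one of them.
Then $\s$ is large and $G$-stable, and its natural module is a $G$-module.
As $e_1<2a$, all the $E_j$ are isomorphic $a$-dimensional $\s$-modules.
So $\dim\kk\le\dim\s+t$ and $e=ta$.
This gives~\eqref{eq:cost}, unless $t=2$ and $\s=\mathfrak{sl}_a$.
In that case $W$ is the space of pairs $(P,Q)$ of square matrices of size~$a$.
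The cross-ratios of the roots of $\det(xP+yQ)$ then show that there is no dense orbit.

Now suppose that $d(\s)<a$ for all~$\s$.
Let $t_\s$ be the number of the $E_j$ on which $\s$ acts nontrivially.
If $\s$ is $G$-stable, then $t_\s=t\ge2$.
If it is not, then $d(\s)\le124<a/2$ by Lemma~\ref{lem:bounded}.
In both cases
$$
1+\frac{\dim\s}{t_\s}<\frac a2\,d(\s).
$$
The centre of $\kk$ has dimension at most~$t$.
Therefore
$$
\dim\kk\le\sum_{j=1}^t\Bigl(1+\sum_{\s E_j\ne0}\frac{\dim\s}{t_\s}\Bigr).
$$
For each $j$, the numbers $d(\s)$ with $\s E_j\ne0$ have sum at most~$e_1$.
So each bracket is less than $ae_1/2$; this is also true if the inner sum is empty.
This proves~\eqref{eq:cost}.

In case $(\beta)$, suppose that $e\ge2a$.
Then $G$ has a dense orbit on the Grassmannian of $a$-planes in~$E$.
Its dimension is $a(e-a)\ge ae/2$, contrary to~\eqref{eq:cost}.

In case $(\gamma)$, we have $ae\le a(a+1)/2+\dim\kk$, and~\eqref{eq:cost} gives $e\le a$.
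Regard $w\in W$ as a map $E^*\to X$, and let $q(w)$ be the pullback of the form on~$X$.
Since $e\le a$, this is a dominant equivariant map from $W$ to $\Sym^2E$ or $\Lambda^2E$.
Hence $e(e-1)/2\le\dim\kk\le e^2/t$.
If $e>248$, this forces $t=2$ and $e_1>124$.
The ideal $\mathfrak{sl}(E_1)$ is then $G$-stable by Lemma~\ref{lem:bounded}, so it acts on $E_2$ as well.
This gives $\dim\kk\le e^2/4+1$, a contradiction.
So $e\le248$ when $t\ge2$.
\end{proof}

\begin{proposition}\label{prop:bounded}
If $(G,N)$ is prehomogeneous and $G$ is bounded, then the generic stabilizer $H$ is bounded.
\end{proposition}

\begin{proof}
We use induction on $\dim N$.
Cases a) and b) of Lemma~\ref{lem:steps} are immediate.
In case~c) we may replace $G$ by a reductive group with a frame, acting irreducibly on $W=N$.
Let $H$ be the stabilizer of $w\in W$.
If all the $S_i$ act trivially, Lemma~\ref{lem:bounded}\,c) applies.
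Otherwise we use Lemma~\ref{lem:shape} and its notation.

In cases $(\alpha)$ and $(\beta)$, let $G_1$ be the normal subgroup of elements acting on $X$ by scalars.
It centralizes $S$, and $G=SG_1$.
It has a frame, formed by this scalar character and the members of the frame of $G$ other than~$X$.
So we may assume that $G=\SL(X)\times G_1$, with $G_1$ acting only on~$E$.

\smallskip
\emph{Case $(\alpha)$.}
Let $Q$ be the projection to $\GL(X)$ of the stabilizer of $w$ in $\GL(X)\times\GL(E)$.
If $e=1$, then $Q$ is the group of similitudes of a generic form.
It is either connected or equal to $\C^*\OO(X)$.

If $e=2$, then $U=\Lambda^2X$ and $a$ is odd, by Theorem~\ref{thm:SK} and~(T1).
There are no relative invariants, so the complement of the dense orbit of $\GL(X)\times\GL(E)$ has codimension at least two.
The orbit is then simply connected, and $Q$ is connected.
By~(T1), $Q$ has no large factor.

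In both cases $Q$ is bounded and $H\subset Q\times G_1$.
The group $H$ contains the large factors of $G_1$, since these act trivially on~$E$.
It also contains the orthogonal or symplectic factor of $Q$, if there is one.
Lemma~\ref{lem:bounded}\,c) applies.

\smallskip
\emph{Case $(\beta)$.}
If $e\le a$, then $w\colon E^*\to X$ is injective.
Let $X'$ be its cokernel.
The homomorphism $H\to\GL(X')\times G_1$ has a unipotent kernel.
Its image contains $\SL(X')$ and the large factors of~$G_1$.
So $H$ is bounded.

If $a<e<2a$, then $H$ is the kernel of a character on the generic stabilizer of $\GL(X)\times G_1$.
By castling, this stabilizer is also that of $\GL_{e-a}\times G_1$ on a module of dimension $(e-a)e<ae$.
It is bounded by induction, and so is $H$ by Lemma~\ref{lem:bounded}\,c).

\smallskip
\emph{Case $(\gamma)$.}
The map $w\colon E^*\to X$ is injective; let $I$ be its image.
Let $G'\supset H$ be the stabilizer of the form $q(w)$ from the proof of Lemma~\ref{lem:shape}.
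The target of $q$ is a prehomogeneous module of dimension less than~$ae$.
So $G'$ is bounded by induction.
Choose Levi subgroups $H_0\subset H$ and $G'_0\subset G'$ with $H_0\subset G'_0$.
Let $\widetilde G\to G'_0$ be a surjection from a group with a frame~$\mathcal F$, and let $\widetilde H$ be the preimage of~$H_0$.
We construct a frame of~$\widetilde H$.

The group $S$ is normal in $G'_0$.
So $\Lie S$ lifts to a large ideal $\tilde\s$ of $\Lie\widetilde G$.
By Schur's lemma, the corresponding member of $\mathcal F$ is $X_*=X\otimes\varepsilon$ for a character~$\varepsilon$.
We add $\varepsilon$ to~$\mathcal F$.

We can also arrange that the common kernel of $\mathcal F\setminus\{X_*\}$ acts trivially on~$E$.
If $e\le248$, we add $E$ to~$\mathcal F$.
If $e>248$, then $G'$ contains the stabilizer of $q(w)$ in $\SL(E)$ as a normal subgroup.
So $E=E'\oplus E''$ as a $G'_0$-module, where $\dim E''\le1$ and $E'$ is the natural module of an orthogonal or symplectic ideal.
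We add~$E''$.
If $\dim E'\le248$, we add $E'$ too.
Otherwise $E'$ is a member of $\mathcal F\setminus\{X_*\}$ twisted by a character, and we add this character.

Let $X'$ be an $H_0$-stable complement to $I\cap I^\perp$ in $I^\perp$.
It is a nondegenerate subspace.
We claim that
$$
\mathcal F'=(\mathcal F\setminus\{X_*\})\cup\{X'\}
$$
is a frame of $\widetilde H$.

The common kernel of $\mathcal F'$ acts trivially on $X'$, on $I\cong E^*$, and on $X/I^\perp\cong I^*$.
By complete reducibility it acts trivially on $X$, and hence on~$X_*$.
So it is central in $\widetilde G$, which proves~(F1).

Suppose that $\dim X'>248$.
Let $S'$ be the identity component of the subgroup of $S$ acting trivially on $X'^\perp$.
It is reductive, fixes~$w$, and is normalized by~$H_0$.
So $S'\subset H_0$ by maximality.
Its lift $\s'\subset\tilde\s$ is an $\widetilde H$-stable ideal of $\Lie\widetilde H$, and it gives~(F2) for~$X'$.

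Finally, let $X_j\ne X_*$ be a member of $\mathcal F$ with $\dim X_j>248$.
By Witt's theorem, the isometry group of $X$ is transitive on the injective maps $w'$ with $q(w')=q(w)$.
Hence $\Lie G'=\Lie H+\Lie S$.
It follows that $\Lie\widetilde H$ maps onto $\Lie\widetilde G/\tilde\s$.
So exactly one simple ideal of $\Lie\widetilde H$ maps onto the ideal attached to~$X_j$.
This ideal is $\widetilde H$-stable and large.
It acts on $X_j$ as required, and trivially on the other members of $\mathcal F\setminus\{X_*\}$.
It also acts trivially on $X'$: either $\dim X'\le248$, or it commutes with $\s'$, which is irreducible on~$X'$.
This proves~(F2), so $H$ is bounded.
\end{proof}

We use two classical facts.
Every algebraic group has a finite subgroup meeting all its components~\cite[Lemme~5.11]{BS}.
By Jordan's theorem, there is a constant $J$ such that every finite subgroup of $\GL_{248}(\C)$ has a normal abelian subgroup of index at most~$J$.
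One may take $J=249!$ by~\cite{Collins}.

\begin{theorem}\label{thm:law}
Let $(G,N)$ be a prehomogeneous space with $G$ connected, let $H$ be its generic stabilizer, and put $\Gamma=\pi_0(H)$.
Then $\Gamma$ has a normal subgroup $\Gamma_1$ such that $[\Gamma_1,\Gamma_1]$ is central in~$\Gamma$ and $\Gamma/\Gamma_1$ is involved in a direct product of groups of order at most~$J$.
In particular, $\Gamma$ satisfies the identity
\begin{equation}\label{eq:law}
[[x^m,y^m],z]=1,\qquad m=J!.
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:bounded} and Proposition~\ref{prop:bounded}, $H$ is bounded.
So $\Gamma$ is a quotient of $\pi_0(\widetilde H)$ for a group $\widetilde H$ with a frame $(X_i)$.
Let $\Lambda\subset\widetilde H$ be the product of the~$S_i$.
Replace every $X_i$ of dimension greater than $248$ by its determinant.
We obtain modules $Y_i$ over $\widetilde H/\Lambda$, all of dimension at most~$248$.

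Let $h\in\widetilde H$ act trivially on all the~$Y_i$.
By~(F2), it acts on each $X_i$ of dimension greater than $248$ as an element of~$S_i$.
So by~(F1) it lies in the product of $\Lambda$ and the centre.
Thus the common kernel of the $Y_i$ is central in $\widetilde H/\Lambda$.

Choose a finite subgroup $F\subset\widetilde H/\Lambda$ meeting every component.
It maps onto~$\Gamma$.
For each $i$, choose a normal abelian subgroup of index at most $J$ in the image of $F$ in $\GL(Y_i)$.
Let $F_1$ be the intersection of their preimages.
Then $[F_1,F_1]$ acts trivially on all the $Y_i$, so it is central.
The group $F/F_1$ embeds in a product of groups of order at most~$J$.
Take for $\Gamma_1$ the image of~$F_1$.
\end{proof}

\begin{corollary}\label{cor:pgroups}
For every prime $p$ there is a finite $p$-group which is not involved in any of the groups $\Gamma$ of Theorem~\ref{thm:law}.
The affine group $\mathbb F_p\rtimes\mathbb F_p^*$ is not involved in any of them if $p>m+1$.
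\end{corollary}

\begin{proof}
Free groups are residually finite $p$-groups, so~\eqref{eq:law} fails in some finite $p$-group.
For $p>m+1$, the affine group has trivial centre and two noncommuting $m$th powers.
\end{proof}

\section{Integration of preLie and postLie algebras}

In this section functions are germs at a general point near~$o$.
Radicals need not be listed separately, since they are exponentials of multiples of logarithms.

\begin{lemma}\label{lem:tower}
Let $\g$ be \'etale at $o\in N$.
Then the field $K$ lies in a tower over $\C(N)$ in which each step adjoins an exponential, a logarithm, or the roots of a quintic polynomial.
At most $\frac1{40}\dim N$ steps of the last kind are needed.
\end{lemma}

\begin{proof}
We use the notation of~\eqref{eq:galois}.
By Theorem~\ref{thm:factors}, the extension $K_0/\C(N)$ is a tower of cyclic extensions and at most $\frac1{40}\dim N$ extensions with group~$\mathsf A_5$.
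The former are radical, and the latter are splitting fields of quintics.

Put $\h=\Lie H$, so that $\Lie G=\g\oplus\h$.
By~\cite{Chevalley}, the derived algebra of $\Lie G$ is $[\g,\g]$.
Hence $H^\circ$ is commutative and $H^\circ\cap[G,G]$ is finite.
Let $\beta\colon G\to B=G/[G,G]$ be the projection.
Then $\Lie B=\beta(\g)\oplus\beta(\h)$.

The vector $\log\beta\gamma(v)$ lies in $\beta(\g)$.
So it depends linearly on its image in $\Lie(B/\beta(H^\circ))$.
The coordinates of this image are additive characters of $B/\beta(H^\circ)$ and logarithms of its multiplicative characters.
All these characters are $H^\circ$-invariant functions on $G$, so they belong to~$K_0$.
Thus the coordinates of $\beta\gamma(v)$ are obtained from $K_0$ by logarithms and exponentials.
Together with $K_0$, they generate the fixed field in $K$ of the finite abelian group $H^\circ\cap[G,G]$.
So $K$ is obtained by adjoining radicals.
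\end{proof}

\begin{theorem}\label{thm:prelie}
Let $L$ be a preLie algebra or, more generally, a postLie algebra with a nilpotent initial bracket.

a) Every nonabelian composition factor of $\Gamma(L)$ is $\mathsf A_5$, and $\Gamma(L)$ satisfies~\eqref{eq:law}.

b) The group of flows of $L$ is expressed through rational functions, exponentials, logarithms and the roots of at most $\frac1{40}\dim L$ quintic equations.
In particular, no quintic is needed if $\dim L<40$.
\end{theorem}

\begin{proof}
Apply~\eqref{eq:galois}, Theorems~\ref{thm:factors} and~\ref{thm:law}, and Lemma~\ref{lem:tower}.
\end{proof}

Let $R$ be a Rota--Baxter operator of weight~1 on the Lie algebra $\mathfrak{gl}_n$.
Equivalently, the pairs $(R(x)+x,R(x))$ form a subalgebra $\g\subset\mathfrak{gl}_n\oplus\mathfrak{gl}_n$.
The associated \emph{factorization problem} asks to write a matrix near the identity as $g_+g_-^{-1}$ with $(g_+,g_-)\in\exp\g$.
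Its solution integrates the corresponding Lax equations~\cite{STS}.

\begin{corollary}
For every Rota--Baxter operator of weight~1 on $\mathfrak{gl}_n$, the factors $g_\pm$ are expressed through the entries of the matrix by rational functions, exponentials, logarithms and the roots of at most $n^2/40$ quintic equations.
\end{corollary}

\begin{proof}
The group $\GL_n\times\GL_n$ acts linearly on matrices by $w\mapsto g_+wg_-^{-1}$, and $\g$ is \'etale at the identity matrix.
Apply Lemma~\ref{lem:tower}.
\end{proof}

We finish with examples.
Let a connected algebraic group $G\subset\GL(V)$ have a dense orbit $Go$ with finite stabilizer.
The formula $(\xi o)\tr v=\xi v$, for $\xi\in\Lie G$, makes $V$ a preLie algebra with Galois group~$G_o$.
Direct sums of such algebras give direct products of the groups.

\begin{example}
a) Let $L=\C x\oplus\C y$ with $x\tr x=x$, $x\tr y=y/k$, and the other products zero.
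The linear part of $\gamma(sx+ty)$ is $\mathrm{diag}(1+s,(1+s)^{1/k})$, so $\Gamma(L)$ is cyclic of order~$k$.
For $k=2$ this is the postLie counterexample of~\cite{Gubarev}.
Direct sums realize all finite abelian groups.

b) Let $V$ consist of pairs $(q,f)$ of binary forms of degrees $2$ and $k\ge3$.
Let $G$ be generated by linear substitutions, rescalings of~$f$, and the maps $f\mapsto f+qp$ with $\deg p=k-2$.
Then $\dim G=\dim V=k+4$.
The stabilizer of $(xy,x^k+y^k)$ is dihedral of order~$2k$.
So the subgroup $\Gamma_1$ in Theorem~\ref{thm:law} cannot always be chosen central.

c) The space $\Lambda^2\C^5\otimes\C^4$ gives a preLie algebra of dimension $40$ with Galois group~$\mathsf S_5$.
The sum of $r$ copies has Galois group $\mathsf S_5^{\,r}$, so the bound in Theorem~\ref{thm:factors} is attained.
An algebraic function with a nonsolvable Galois group cannot be expressed through exponentials and logarithms~\cite{Khovanskii}.
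Hence the quintics in Theorem~\ref{thm:prelie} cannot be omitted from dimension $40$ on.
\end{example}

\begin{thebibliography}{99}

\bibitem{Ado}
I. D. Ado, The representation of Lie algebras by matrices, Uspekhi Mat. Nauk {\bf 2} (1947), no.~6, 159--173.

\bibitem{AG}
A. A. Agrachev and R. V. Gamkrelidze, Chronological algebras and nonstationary vector fields, J. Soviet Math. {\bf 17} (1981), 1650--1675.

\bibitem{Bhargava}
M. Bhargava, The density of discriminants of quintic rings and fields, Ann. Math. {\bf 172} (2010), 1559--1591.

\bibitem{BS}
A. Borel and J.-P. Serre, Th\'eor\`emes de finitude en cohomologie galoisienne, Comment. Math. Helv. {\bf 39} (1964), 111--164.

\bibitem{Burde}
D. Burde, Left-symmetric algebras, or pre-Lie algebras in geometry and physics, Cent. Eur. J. Math. {\bf 4} (2006), 323--357.

\bibitem{BDV}
D. Burde, K. Dekimpe, and K. Vercammen, Affine actions on Lie groups and post-Lie algebra structures, Linear Algebra Appl. {\bf 437} (2012), 1250--1263.

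\bibitem{BGM}
D. Burde, W. Globke, and A. Minchenko, \'Etale representations for reductive algebraic groups with factors $\Sp_n$ or $\SO_n$, arXiv:1706.08735.

\bibitem{Chevalley}
C. Chevalley, Algebraic Lie algebras, Ann. Math. {\bf 48} (1947), 91--100.

\bibitem{Collins}
M. J. Collins, On Jordan's theorem for complex linear groups, J. Group Theory {\bf 10} (2007), 411--423.

\bibitem{DGO}
H. Dietrich, W. Globke, and M. Origlia, A note on \'etale representations from nilpotent orbits, arXiv:2102.13163.

\bibitem{Globke}
W. Globke, Tables of prehomogeneous modules and \'etale modules of reductive algebraic groups, arXiv:1610.07005.

\bibitem{Gubarev}
V. Gubarev, Failure of Ado-type theorems for preLie and postLie algebras, arXiv:2609.29582.

\bibitem{GK}
V. Gubarev and P. Kolesnikov, Embedding of dendriform algebras into Rota--Baxter algebras, Cent. Eur. J. Math. {\bf 11} (2013), 226--245.

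\bibitem{Gyoja}
A. Gyoja, A theorem of Chevalley type for prehomogeneous vector spaces, J. Math. Soc. Japan {\bf 48} (1996), 161--167.

\bibitem{Khovanskii}
A. Khovanskii, {\it Topological Galois Theory}, Springer, Heidelberg, 2014.

\bibitem{Kimura}
T. Kimura, {\it Introduction to Prehomogeneous Vector Spaces}, Amer. Math. Soc., Providence, 2003.

\bibitem{Mostow}
G. D. Mostow, Fully reducible subgroups of algebraic groups, Amer. J. Math. {\bf 78} (1956), 200--221.

\bibitem{SK}
M. Sato and T. Kimura, A classification of irreducible prehomogeneous vector spaces and their relative invariants, Nagoya Math. J. {\bf 65} (1977), 1--155.

\bibitem{STS}
M. A. Semenov-Tian-Shansky, What is a classical $r$-matrix?, Funct. Anal. Appl. {\bf 17} (1983), 259--272.

\bibitem{WY}
D. J. Wright and A. Yukie, Prehomogeneous vector spaces and field extensions, Invent. Math. {\bf 110} (1992), 283--314.

\end{thebibliography}
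\end{document}
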